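\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf Large deviations for Radix Sorting and Radix Selection\\ on Markov and Gibbs sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tails of the costs of Radix Sorting and Radix Selection are determined for $n$ independent keys from a Markov source or, more generally, a H\"older Gibbs source. The cost of Radix Sorting is the external path length of a trie. If the entropy of the source is not maximal, one explicit rate function gives the logarithmic asymptotics of its tails from the edge of the central limit range onwards. Deviations proportional to the mean have speed $n\log n$, and their probabilities are found up to a factor $e^{O(n)}$. There is a phase transition: above a critical cost, almost all keys are matched in pairs with abnormally long common prefixes. For Radix Selection we prove large deviation principles with speed $n$ for quantiles and for a uniformly chosen rank, and we find the upper tail for the worst case rank. For fair bits, the rank responsible for an atypical cost is asymptotically distributed as a Bernoulli convolution.
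\end{abstract}

\section{Introduction}

Radix Sorting and Radix Selection work on keys that are strings over an ordered alphabet $\Sigma=\{0,\ldots,b-1\}$, $b\ge2$. Both begin by distributing the keys into $b$ buckets according to their first symbols. Radix Sorting continues with the next symbol in every bucket that holds at least two keys. Radix Selection, when asked for the key of rank $k$, continues only in the bucket holding that key, until the key is alone. Each placement of a key into a bucket counts as one \emph{bucket operation}. For $n$ keys, let $L_n$ and $Y_n(k)$ be the numbers of bucket operations of the two algorithms. The variable $L_n$ is also the external path length of the trie built from the keys.

The typical behavior of these costs on Markov sources is known. Leckey, Neininger and Sulzbach \cite{LNS14,LNS19} obtained the linear growth of $Y_n(k)$, Gaussian limit processes, and tail bounds for the suprema of the limits. Leckey, Neininger and Szpankowski \cite{LNSz} proved a central limit theorem for $L_n$. Such results do not tell how unlikely it is that a run exceeds its expected cost by a fixed percentage, or which inputs cause this. For Quicksort the first question was answered by McDiarmid and Hayward \cite{MH}: a relative deviation $\varepsilon$ has probability $n^{-(2+o(1))\varepsilon\log\log n}$. This paper develops the corresponding theory for the radix algorithms.

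The main result for sorting is as follows. For a Markov source with transition matrix $(p_{ij})$ and entropy rate $H$, let $e^{\psi(s)}$ be the Perron eigenvalue of $(p_{ij}^s)$, and put
\begin{equation}\label{rate}
I(x)=\sup_{0<s\le2}\left\{\frac{1-x\psi(s)}{s}-1\right\}.
\end{equation}
Then, for every $x>1/H$,
\[
\log\Prob(L_n\ge x\,n\log n)=-I(x)\,n\log n+\kappa(x)\,n\log\log n+O(n),
\]
where $\kappa$ jumps from $0$ to $1/2$ at an explicit critical point $x_c$. Below $x_c$ the cost is large because the keys imitate a source of lower entropy. Above $x_c$ this imitation has saturated, and the remaining cost comes from a nearly perfect matching of the keys into close pairs. The same function $I$ governs the moderate and the very large deviations. For Radix Selection the speed is $n$, and the rate function is a minimum over the possible values of the selected key.

Radix Sorting is treated in section \ref{sec:sort}. Radix Selection is treated in section \ref{sec:select}, for the three models of ranks used in \cite{LNS14,LNS19}. Section \ref{sec:uniform} concerns fair bits, where oscillations, Cantor sets and Bernoulli convolutions appear. We do not determine the moderate deviations of $Y_n(k)$, those of $L_n$ at maximal entropy, or the lower tail for the worst case rank.

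For moments and limit laws under memoryless sources see Knuth \cite{Kn}, Jacquet and R\'egnier \cite{JR} and Mahmoud et al.\ \cite{MFJR}. Mean values for dynamical sources are due to Cl\'ement, Flajolet and Vall\'ee \cite{CFV}. The closest work on tails is of two kinds. Devroye \cite{De02,De05} proved concentration inequalities for parameters of tries under general sources. For binary memoryless sources, the relation between $\theta$ and $s$ in \eqref{theta} below appears, for $\theta$ near $0$, as the growth exponent of Poisson generating functions in \cite{JR} and in Jacquet and Szpankowski \cite{JS}; the latter paper also contains deviation estimates for Lempel--Ziv parsing. We are not aware of an earlier full large deviation principle for $L_n$ or $Y_n(k)$, even for memoryless sources.

Several ingredients are borrowed. Exponential tilting is the standard tool of large deviation theory \cite{DZ}. The representation of keys by uniform points uses the fundamental intervals of \cite{CFV}. The set of words in Lemma \ref{lem:lower} is a Khodak code, see Janson \cite{Ja}. That $\psi(2)$ controls close pairs is familiar from the height of tries, see Pittel \cite{Pi}, and the separation of a dense core from long thin paths was used for the height by Broutin and Devroye \cite{BD}.

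\medskip\noindent
{\bf The source model.} A source is a probability measure $P$ on $\Sigma^\infty$, which is ordered lexicographically. The keys $S_1,\ldots,S_n$ are independent with law $P$. For a finite word $w$ of length $|w|$, let $[w]$ be the set of strings with prefix $w$ and let $\pi(w)=P([w])$. Let $g(z,z')\ge1$ be the first position at which the strings $z$ and $z'$ differ. For $\gamma\in(0,1)$, let $\mathcal H$ be the Banach algebra of functions with $|f(z)-f(z')|=O(\gamma^{g(z,z')})$. We call $P$ a \emph{Gibbs source} if, for some $\gamma$ and some real $\phi\in\mathcal H$,
\begin{equation}\label{gibbs}
\pi(aw)=\int_{[w]}e^{\phi(az)}\,P(dz)\qquad\text{for all symbols $a$ and words $w$}.
\end{equation}
A Markov source with positive initial probabilities $\mu_i$ and positive $p_{ij}$ is the case $e^{\phi(z)}=\mu_{z_1}p_{z_1z_2}/\mu_{z_2}$. Positive Markov chains of higher order are included as well. So are dynamical sources with finitely many complete expanding $C^2$ branches and a positive H\"older initial density. Throughout, $P$ is a Gibbs source.

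\medskip\noindent
{\bf Notation.} Logarithms are natural and $N=n\log n$. The positive constants $c,C$ may change from line to line. We write $A\asymp B$ if $cB\le A\le CB$.

\medskip\noindent
{\bf Tilted sources.} For real $s$, let $\mathcal L_sf(z)=\sum_ae^{s\phi(az)}f(az)$. We use the following parts of the Ruelle--Perron--Frobenius theory \cite[Chapters 2--4]{PP}.
\begin{itemize}
\item On $\mathcal H$, the operator $\mathcal L_s$ has a simple eigenvalue $e^{\psi(s)}$ with a strictly positive eigenfunction. The rest of the spectrum lies in a smaller disc.
\item There is a unique probability measure $P_s$ with $\mathcal L_s^*P_s=e^{\psi(s)}P_s$. The maps $\psi$ and $s\mapsto P_s\in\mathcal H^*$ are analytic.
\item The entropy rate of $P_s$ is $H(s)=\psi(s)-s\psi'(s)>0$.
\item Either $\psi$ is affine or $\psi''>0$ everywhere.
\end{itemize}
We have $\psi(0)=\log b$, and \eqref{gibbs} gives $P_1=P$ and $\psi(1)=0$. Put $H=H(1)$. The source is \emph{nondegenerate} if $\psi''>0$, or equivalently $H<\log b$. For a Markov source this means that not all $p_{ij}$ equal $1/b$. Define
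\begin{equation}\label{theta}
\theta(s)=-\frac{\psi(s)}s\quad(s>0),\qquad \theta_c=\theta(2),\qquad x_c=\frac1{H(2)}.
\end{equation}
Then $\theta(1)=0$ and $\theta'(s)=H(s)/s^2>0$. We write $\pi_s(w)=P_s([w])$, and $\Prob_s,\E_s$ refer to independent keys with law $P_s$. Finally, $q_w(\ell)$ is the probability that two independent strings from $P$, both conditioned to lie in $[w]$, first differ at position $|w|+\ell$.

\begin{lemma}\label{lem:source}
The following hold uniformly in $s\in[0,3]$ and in the words $u,w$.
\begin{enumerate}
\item[(i)] We have $\log\pi_s(w)=s\log\pi(w)-\psi(s)|w|+r_w(s)$, where $r_w(1)=0$ and $r_w,r_w',r_w''$ are bounded. In particular, $\sum_{|w|=\ell}\pi(w)^s\asymp e^{\psi(s)\ell}$.
\item[(ii)] We have $\pi_s(uw)\asymp\pi_s(u)\pi_s(w)$. In particular, $c\le\pi_s(wa)/\pi_s(w)\le1-c$ for $a\in\Sigma$.
\item[(iii)] We have $q_w(\ell)e^{2\theta_c\ell}\asymp1$ for $\ell\ge1$, and this quantity converges as $\ell\to\infty$.
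\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi_w(z)=\sum_{i=1}^{|w|}\phi(w_i\ldots w_{|w|}z)$. Iterating the eigenvalue equation gives
\[
\pi_s(w)=e^{-\psi(s)|w|}\int e^{s\phi_w}\,dP_s.
\]
By summing a geometric series, $|\phi_w(z)-\phi_w(z')|\le C\gamma^{g(z,z')}$. The case $s=1$ now shows that the functions $\phi_w-\log\pi(w)$ are bounded in $\mathcal H$. Thus (i) holds with $r_w(s)=\log\int e^{s(\phi_w-\log\pi(w))}\,dP_s$. Part (ii) follows from $\phi_{uw}(z)=\phi_u(wz)+\phi_w(z)$.

By (i) and (ii),
\[
q_w(\ell)=\pi(w)^{-2}\sum_{|u|=\ell-1}\ \sum_{a\ne a'}\pi(wua)\pi(wua')\asymp e^{\psi(2)\ell}=e^{-2\theta_c\ell}.
\]
Write $u=u'u''$ with $|u'|=j$ and $|u''|=h$. Then $\pi(wua)=e^{\phi_{wu'}(u''00\ldots)+O(\gamma^h)}\pi(u''a)$. With $f_w=e^{2\phi_w}/\pi(w)^2$ this gives
\[
q_w(j+h+1)=e^{O(\gamma^h)}\sum_{|u''|=h}\ \sum_{a\ne a'}\pi(u''a)\pi(u''a')\,(\mathcal L_2^jf_w)(u''00\ldots).
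\]
The $f_w$ are bounded in $\mathcal H$ and bounded away from $0$. By the spectral gap, $\mathcal L_2^{j+1}f_w/\mathcal L_2^jf_w$ tends to $e^{\psi(2)}$ uniformly and exponentially fast. Taking $h=\lfloor\ell/2\rfloor$, the same follows for $q_w(\ell+1)/q_w(\ell)$. This proves (iii).
\end{proof}

\section{Radix Sorting}\label{sec:sort}

The expression maximized in \eqref{rate} is
\[
f_x(s)=x\theta(s)-1+\frac1s,\qquad\text{with}\qquad f_x'(s)=\frac{xH(s)-1}{s^2}.
\]
Since $H'(s)=-s\psi''(s)\le0$, we obtain
\begin{equation}\label{Iform}
I\Big(\frac1{H(s)}\Big)=\frac{\theta(s)}{H(s)}-1+\frac1s\quad(0<s\le2),\qquad
I(x)=\theta_cx-\frac12\quad(x\ge x_c).
\end{equation}
For a nondegenerate source, $1/H(s)$ increases strictly from $1/\log b$ to $x_c$ as $s$ runs from $0$ to $2$, and $I'(1/H(s))=\theta(s)$. Hence
\begin{equation}\label{quad}
I\Big(\frac1H+z\Big)\sim\frac{z^2}{2\sigma^2}\quad(z\to0),\qquad\text{where }\sigma^2=\frac{\psi''(1)}{H^3}.
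\end{equation}
For a degenerate source, $x_c=1/H=1/\log b$. In both cases $I$ is strictly increasing on $[1/H,\infty)$.

\begin{theorem}[Tails at all scales]\label{thm:all}
Consider a nondegenerate Gibbs source and any sequence $(d_n)$ with $d_n/\sqrt N\to\infty$. Then
\[
\log\Prob(L_n\ge\E L_n+d_n)\sim-N\,I\Big(\frac1H+\frac{d_n}N\Big).
\]
If in addition $\limsup d_n/N<1/H-1/\log b$, then
\[
\log\Prob(L_n\le\E L_n-d_n)\sim-N\,I\Big(\frac1H-\frac{d_n}N\Big).
\]
\end{theorem}

The restriction in the second part reflects the deterministic bound $L_n\ge N/\log b$. For deviations proportional to the mean we have a sharper result, which includes degenerate sources.

\begin{theorem}[Large deviations]\label{thm:large}
For every Gibbs source and every fixed $x>1/H$,
\[
\log\Prob(L_n\ge xN)=-I(x)N+\kappa(x)\,n\log\log n+O(n),\qquad
\kappa(x)=\begin{cases}0,&x<x_c,\\ 1/4,&x=x_c,\\ 1/2,&x>x_c.\end{cases}
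\]
For fixed $x$ with $1/\log b<x<1/H$ we have $\log\Prob(L_n\le xN)=-I(x)N+O(n)$.
\end{theorem}

To describe the transition at $x_c$, let $n\ge3$. Let $W_i$ be the shortest prefix of $S_i$ shared with no other key, so that $L_n=\sum_i|W_i|$. Let $V_i$ be the shortest prefix of $S_i$ shared with at most one other key. Between the depths $|V_i|$ and $|W_i|$, the key $S_i$ has exactly one companion in its bucket.

\begin{theorem}[The pairing transition]\label{thm:pair}
Consider a Gibbs source, fix $x>1/H$ and condition on $L_n\ge xN$. Then
\[
\frac{(|V_1|,|W_1|)}{\log n}\stackrel{d}{\longrightarrow}
\begin{cases}(x,\,x),&x\le x_c,\\ (x_c,\;x_c+(x-x_c)\mathcal E),&x>x_c,\end{cases}
\]
where $\mathcal E$ has the standard exponential distribution.
\end{theorem}

In particular, for $x>x_c$ almost every key has a twin. The linear part of $I$ is therefore not produced by one exceptionally close pair. The excess is shared among about $n/2$ pairs, and the number of ways to share it accounts for the term $\frac12n\log\log n$.

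\subsection{Change of measure and uniform spacings}

Let $Z$ be one of the vectors $W=(W_i)$ and $V=(V_i)$, and put
\[
T_s(Z)=\sum_{i=1}^n\log\frac1{n\pi_s(Z_i)}.
\]
If $z$ is a possible value of $Z$, then $Z=z$ holds exactly when $S_i\in[z_i]$ for all $i$. Hence $\Prob_s(Z=z)=\prod_i\pi_s(z_i)$. Lemma \ref{lem:source}(i) gives $\pi(w)e^{\theta(s)|w|}\asymp\pi_s(w)^{1/s}$. Therefore, for every function $F\ge0$,
\begin{equation}\label{change}
\E\big[e^{\theta(s)\sum_i|Z_i|}F(Z)\big]=e^{(1-1/s)N+O(n)}\;\E_s\big[e^{(1-1/s)T_s(Z)}F(Z)\big],
\end{equation}
uniformly in $F$ and in $s$ from a compact subset of $(0,2]$. The next lemma controls $T_s$ by the spacings of uniform points, whose law does not depend on the source.

\begin{lemma}\label{lem:spacing}
We have $T_s(W)\ge0$. Uniformly in $s\in[0,3]$,
\[
\E_se^{\alpha T_s(W)}\le C^n(1-2\alpha)^{-n/2}\quad(0\le\alpha<\tfrac12),\qquad
\E_se^{\alpha T_s(V)}\le C^n\quad(0\le\alpha\le\tfrac35).
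\]
\end{lemma}

\begin{proof}
The cylinders $[W_i]$ are disjoint, so $\sum_i\pi_s(W_i)\le1$. The inequality between the arithmetic and geometric means gives $T_s(W)\ge0$.

By Lemma \ref{lem:source}(ii), $P_s$ has no atoms. So under $\Prob_s$ the points $U_i=P_s(\{z:z<S_i\})$ are independent and uniform on $[0,1]$, and $[w]$ corresponds to an interval of length $\pi_s(w)$. Let $\Delta_1,\ldots,\Delta_{n-1}$ be the gaps between consecutive points. For weights $e_j\ge0$ with $\sum_je_j=n$ and $\alpha e_j<1$, the Dirichlet integral gives
\begin{equation}\label{dirichlet}
\E_s\prod_j(n\Delta_j)^{-\alpha e_j}=\frac{n^{-\alpha n}\,\Gamma(n+1)}{\Gamma(n+1-\alpha n)}\prod_j\Gamma(1-\alpha e_j)\le C\prod_j\Gamma(1-\alpha e_j).
\end{equation}

The word $W_i$ without its last symbol is a prefix of another key. By Lemma \ref{lem:source}(ii),
\begin{equation}\label{nearest}
\pi_s(W_i)\ge c\min_{l\ne i}|U_l-U_i|.
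\end{equation}
Let each point give weight $1$ to the gap that leads to its nearest neighbor, and let $e_j$ be the total weight of gap $j$. Then $e^{\alpha T_s(W)}\le C^n\prod_j(n\Delta_j)^{-\alpha e_j}$. Here $e_j\in\{0,1,2\}$, and at most $n/2$ of the weights equal $2$. Summing \eqref{dirichlet} over the at most $2^n$ possible weight vectors proves the first bound.

Similarly, $\pi_s(V_i)$ is at least $c$ times the span of the shortest triple of consecutive points that contains $U_i$. If $U_i$ is an end of this triple, let it give weight $1$ to its adjacent gap in the triple. If it is the middle point, let it give weight $1/2$ to both gaps. Again $e^{\alpha T_s(V)}\le C^n\prod_j(n\Delta_j)^{-\alpha e_j}$.

Number the points in increasing order. The gap between the points $j$ and $j+1$ has weight $2$ only if $j$ chooses $\{j,j+1,j+2\}$ and $j+1$ chooses $\{j-1,j,j+1\}$. Both triples contain both points, so this requires a tie and has probability zero. Thus $e_j\le3/2$ and $\alpha e_j\le9/10$. Summing \eqref{dirichlet} over at most $3^n$ weight vectors proves the second bound.
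\end{proof}

Combining \eqref{change} with Lemma \ref{lem:spacing} gives, for any fixed $s_0>0$,
\begin{equation}\label{mgf}
\log\E e^{\theta(s)L_n}\le\Big(1-\frac1s\Big)N+\frac n2\log\frac1{2-s}+O(n),\qquad s_0\le s<2.
\end{equation}

\subsection{Large deviations}

The lower bounds come from one family of inputs, in which all keys occur in pairs.

\begin{lemma}\label{lem:lower}
Let $m=\lfloor n/2\rfloor\ge2$. For every $s\in[s_0,2]$ and every integer $M\ge m$ there is a number $y=N/H(s)+2M+O(n)$ with
\[
\log\Prob(L_n=y)\ge-I\Big(\frac1{H(s)}\Big)N-2\theta_cM+(m-1)\log\frac Mm-O(n).
\]
The error terms are uniform in $s$ and $M$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of words $w$ with $\pi_s(w)\le1/m$ that have no proper prefix with this property. By Lemma \ref{lem:source}, every $w\in\mathcal C$ has length $O(\log n)$, satisfies $\pi_s(w)\asymp1/m$, and hence
\begin{equation}\label{cut}
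s\log\pi(w)=\psi(s)|w|-\log m+O(1).
\end{equation}
The cylinders of $\mathcal C$ partition $\Sigma^\infty$, so $\sum_{w\in\mathcal C}\pi_{s'}(w)=1$ for all $s'$. Differentiating at $s'=s$ gives
\[
\sum_{w\in\mathcal C}\pi_s(w)\big(\log\pi(w)-\psi'(s)|w|\big)=O(1).
\]
Together with \eqref{cut}, this yields $\sum_{w\in\mathcal C}m\pi_s(w)|w|=N/(2H(s))+O(n)$. The weights $m\pi_s(w)$ lie in $[0,1]$ and add up to $m$. So the last sum lies between the total length of the $m$ shortest words of $\mathcal C$ and that of the $m$ longest. By exchanging one word at a time we find distinct $w_1,\ldots,w_m\in\mathcal C$ with
\[
2\sum_j|w_j|=\frac N{H(s)}+O(n),\qquad 2\sum_j\log\pi(w_j)=-\frac Ns-\frac{\theta(s)N}{H(s)}+O(n).
\]
The second relation follows from the first and \eqref{cut}. If $n$ is odd, we reserve the cylinder $[w_11]$ for one key and replace $w_1$ by $w_10$. This affects lengths and logarithms of probabilities by $O(\log n)$.

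Now require that each $[w_j]$ holds exactly two keys, which first differ at position $|w_j|+\ell_j$, where $\ell_j\ge1$ and $\sum_j\ell_j=M$. This fixes $L_n$ at a value $y$ of the stated form. There are $n!/2^m=e^{N+O(n)}$ assignments of the keys and $\binom{M-1}{m-1}\ge(M/m)^{m-1}$ choices of $(\ell_j)$. The corresponding events are disjoint. By Lemma \ref{lem:source}(iii), each has probability at least $c^ne^{-2\theta_cM}\prod_j\pi(w_j)^2$. The claim follows from \eqref{Iform}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Let $x>1/H$. By Markov's inequality and \eqref{mgf},
\[
\log\Prob(L_n\ge xN)\le-f_x(s)N+\frac n2\log\frac1{2-s}+O(n),\qquad1\le s<2.
\]
If $x<x_c$, take $s$ with $H(s)=1/x$. If $x=x_c$, take $s=2-(\log n)^{-1/2}$ and note that $f_x'(2)=0$. If $x>x_c$, take $s=2-1/\log n$. In each case $f_x(s)=I(x)+O(1/\log n)$, and the upper bound follows.

For the lower bound use the same $s$ if $x\le x_c$, and $s=2$ if $x>x_c$. Apply Lemma \ref{lem:lower} with
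\[
M=\Big\lceil\tfrac12\big(x-1/H(s)\big)N+C_1n\Big\rceil,
\]
where $C_1$ is so large that $y\ge xN$. The cases $x\le x_c$ occur only for nondegenerate sources. So $M/m$ has order $1$, $\sqrt{\log n}$ and $\log n$ in the three cases, and $(m-1)\log(M/m)=\kappa(x)n\log\log n+O(n)$. Moreover,
\[
I(1/H(s))+\theta_c\big(x-1/H(s)\big)=I(x)+O(1/\log n).
\]
For $x\ne x_c$ this holds without the error term. For $x=x_c$ it holds because $I'=\theta_c+O(2-s)$ on $[1/H(s),x_c]$, an interval of length $O(2-s)$. This proves the first assertion.

Let $1/\log b<x<1/H$. The upper bound is Markov's inequality with \eqref{mgf} and the $s<1$ for which $H(s)=1/x$. For the lower bound, apply Lemma \ref{lem:lower} with $M=m$ and $1/H(s)=x-C_1/\log n$, where $C_1$ is so large that $y\le xN$.
\end{proof}

\subsection{Moderate deviations}

An error $O(n)$ is too large near the central limit range. There we compare $L_n$ with
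\[
R=\sum_{i=1}^n\xi(W_i),\qquad\xi(w)=\log\frac1{n\pi(w)}-r_w'(1),
\]
which fluctuates only on the scale $\sqrt n$. By Lemma \ref{lem:spacing} and Jensen's inequality, $\E R=O(n)$.

\begin{lemma}\label{lem:conc}
For $|u|\le1/24$ we have $\log\E e^{u(R-\E R)}\le Cu^2n$.
\end{lemma}

\begin{proof}
Let $\mathcal F_i=\sigma(S_1,\ldots,S_i)$. Let $R^{(i)}$ be the sum of $\xi$ over the distinguishing prefixes in the sample without $S_i$, and put $D_i=R-R^{(i)}$. Since $R^{(i)}$ does not involve $S_i$,
\[
\E[R\mid\mathcal F_i]-\E[R\mid\mathcal F_{i-1}]=\E[D_i\mid\mathcal F_i]-\E[D_i\mid\mathcal F_{i-1}].
\]
Inserting $S_i$ adds the prefix $W_i$. If one of the old distinguishing prefixes is a prefix of $S_i$, call it $W'$. It is replaced by a word that differs from $W_i$ only in the last symbol. If there is none, put $W'=W_i$. No other prefix changes. In both cases $W'$ is a prefix of $W_i$, and $[W']$ holds at most one key besides $S_i$. Therefore
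\[
|D_i|\le C+3A+3B,\qquad A=\log^+\frac1{n\pi(W_i)},\quad B=\log^+\big(n\pi(W')\big).
\]

Use the uniform points $U_l$ for $s=1$. Whatever the other keys are, \eqref{nearest} shows that $n\pi(W_i)\le\varepsilon$ has conditional probability at most $C\varepsilon$. Thus $\E[e^{A/2}\mid\mathcal F_{i-1}]\le C$. On either side of $U_i$, the interval of $W'$ ends before the second of the points $U_{i+1},\ldots,U_n$ on that side. Thus $\E[\pi(W')\mid\mathcal F_i]\le4/(n-i+1)$. It follows that
\[
\E[e^{|D_i|/12}\mid\mathcal F_{i-1}]\le C\,\E[e^{A/2}+e^{B/2}\mid\mathcal F_{i-1}]\le C\sqrt{\frac n{n-i+1}}.
\]
By Jensen's inequality and $\log z\le z-1$, the conditional logarithmic moment generating function of the $i$-th martingale difference is at most
\[
\E[e^{uD_i}-1-uD_i\mid\mathcal F_{i-1}]\le Cu^2\sqrt{\frac n{n-i+1}}.
\]
These bounds are deterministic, and their sum is at most $Cu^2n$.
\end{proof}

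\begin{proof}[Proof of Theorem \ref{thm:all}]
For small $|u|$ put $\tau=-\psi(1+u)$, so that $\tau\sim Hu$ as $u\to0$. The likelihood ratio $\prod_i\pi_{1+u}(W_i)/\pi(W_i)$ has mean $1$. By Lemma \ref{lem:source}(i), its logarithm is $\tau L_n-u(N+R)+O(u^2n)$. Hence
\begin{equation}\label{wald}
\log\E e^{\tau L_n-u(N+R)}=O(u^2n).
\end{equation}
For fixed $n$, both $L_n$ and $R$ have exponential moments. Differentiating at $u=0$ gives $H\,\E L_n=N+\E R$. In particular, $\E L_n=N/H+O(n)$.

Write $\bar L=L_n-\E L_n$ and $\bar R=R-\E R$, and let $\tau=\tau_n\to0$ with $\tau_n\ne0$. Then \eqref{wald} becomes
\[
\log\E e^{\tau\bar L-u\bar R}=\big(Hu+\psi(1+u)\big)\E L_n+O(u^2n)\sim\tfrac12\sigma^2\tau^2N.
\]
For fixed $p>1$, H\"older's inequality and Lemma \ref{lem:conc} give
\[
p\log\E e^{\tau\bar L/p}-O(\tau^2n)\le\log\E e^{\tau\bar L-u\bar R}\le\frac1p\log\E e^{p\tau\bar L}+O(\tau^2n).
\]
Apply this to the sequences $p\tau_n$ and $\tau_n/p$, use $n=o(N)$, and let $p\downarrow1$. We obtain
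\begin{equation}\label{mdp}
\log\E e^{\tau_n\bar L}\sim\tfrac12\sigma^2\tau_n^2N.
\end{equation}

By passing to subsequences we may assume that $d_n/N\to z\in[0,\infty]$. If $z=0$, apply \eqref{mdp} with $\tau_n$ a constant multiple of $d_n/N$. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} gives $\log\Prob(\pm\bar L\ge d_n)\sim-d_n^2/(2\sigma^2N)$, which is the claim by \eqref{quad}. If $0<z<\infty$, the claim follows from Theorem \ref{thm:large}, monotonicity of the tails and continuity of $I$.

If $z=\infty$, we must show $\log\Prob(\bar L\ge d_n)\sim-\theta_cd_n$. The upper bound follows from \eqref{mgf} with a fixed $s$ arbitrarily close to $2$. The lower bound follows from $L_n\ge2g(S_1,S_2)$ and Lemma \ref{lem:source}(iii).
\end{proof}

\subsection{The keys behind a large cost}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
Let $s=2$ if $x\ge x_c$, and otherwise let $s\in(1,2)$ solve $H(s)=1/x$. Then $f_x(s)=I(x)$.

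\emph{Step 1: the tilted source.} For $\varepsilon>0$, let $A_\varepsilon$ be the event
\[
\sum_i\big|H(s)|V_i|-\log n\big|>\varepsilon N.
\]
We claim that $\Prob_s(A_\varepsilon)\le e^{-cN}$ for large $n$, with $c=c(\varepsilon)$. Fix a small $\delta>0$. Let $S_i^\ell$ be the prefix of $S_i$ of length $\ell$, and put
\[
X_i=\sup_{\ell\ge0}\Big(\big|\log\pi_s(S_i^\ell)+H(s)\ell\big|-\delta\ell\Big).
\]
By Lemma \ref{lem:source}(i), $\E_s[\pi_s(S_i^\ell)^u]\asymp\exp\big(\ell(-uH(s)+O(u^2))\big)$ for small $|u|$. Summing over $\ell$ shows that $\E_se^{uX_i}<\infty$ for some $u>0$. The $X_i$ are independent. Together with Lemma \ref{lem:spacing}, this shows that $\sum_iX_i\le\delta N$ and $T_s(V)\le\delta N$ outside an event of $\Prob_s$-probability $e^{-cN}$.

Since $\sum_i\pi_s(V_i)\le2$, we have $\sum_i|\log(n\pi_s(V_i))|\le T_s(V)+4n$. So outside the exceptional event,
\[
\sum_i\big|H(s)|V_i|-\log n\big|\le2\delta N+4n+\delta\sum_i|V_i|.
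\]
For $\delta<H(s)/2$ this implies $\sum_i|V_i|=O(N)$, so the right side is $O(\delta N)$. The claim follows.

\emph{Step 2: transfer to the conditional law.} Let $L'=\sum_i|V_i|$, and let $w_1,\ldots,w_K$ be the words that occur twice in $V$. Then $K\le n/2$ and
\[
L_n=L'+2\sum_{j=1}^K\ell_j,
\]
where, given $V$, the $\ell_j$ are independent with laws $q_{w_j}$. With $\vartheta=\theta(s)-1/\log n$, Lemma \ref{lem:source}(iii) gives $\E[e^{2\vartheta\ell_j}\mid V]\le C\log n$. Let $A$ be an event determined by $V$ on which $K\le K_0$. By Markov's inequality, \eqref{change}, and H\"older's inequality with Lemma \ref{lem:spacing},
\begin{align}
\Prob(A,\ L_n\ge xN)&\le e^{-\theta(s)xN+O(n)}(\log n)^{K_0}\,\E\big[e^{\theta(s)L'}\one_A\big]\nonumber\\
&\le e^{-I(x)N+O(n)}(\log n)^{K_0}\,\Prob_s(A)^{1/6}.\label{transfer}
\end{align}
Take $A=A_\varepsilon$ and $K_0=n/2$, and compare with Theorem \ref{thm:large}. The conditional probability of $A_\varepsilon$ tends to $0$. Thus $L'/N\to1/H(s)$ and, by exchangeability, $|V_1|/\log n\to1/H(s)$, both in conditional probability.

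As $I$ is strictly increasing on $[1/H,\infty)$, we also have $L_n/N\to x$ in conditional probability. If $x\le x_c$, the nonnegative terms $|W_i|-|V_i|$ therefore add up to $o(N)$. Exchangeability completes the proof in this case.

\emph{Step 3: the case $x>x_c$.} Apply \eqref{transfer} to $A=\{K\le K_0\}$ with $K_0=(\frac12-\varepsilon)n$. Since $\kappa(x)=\frac12$, we get $K/n\to\frac12$ in conditional probability. We may therefore fix values of $V$ with $K\sim n/2$ and $L'\sim x_cN$. The remaining condition is
\[
\sum_j\ell_j\ge M,\qquad M=\tfrac12(xN-L')\sim K(x-x_c)\log n.
\]

For $\beta>0$, let $\widetilde\Prob$ make the $\ell_j$ independent with weights proportional to $q_{w_j}(\ell)e^{(2\theta_c-1/\beta)\ell}$. By Lemma \ref{lem:source}(iii), $\ell_j/\beta$ converges under $\widetilde\Prob$ to $\mathcal E$ as $\beta\to\infty$, in law and with two moments, uniformly in $w_j$. Choose $\beta$ so that $\sum_j\ell_j$ has mean $M+n^{2/3}$. Then $\beta\sim(x-x_c)\log n$, and the variance of the sum is $O(n\log^2n)$. Hence $\widetilde\Prob(M\le\sum_j\ell_j\le M+2n^{2/3})\to1$.

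The density of the conditional law of $(\ell_j)$ with respect to $\widetilde\Prob$ is proportional to
\[
\exp\Big(-(2\theta_c-1/\beta)\Big(\sum_j\ell_j-M\Big)\Big)\one_{\{\sum_j\ell_j\ge M\}},
\]
so it is at most $e^{O(n^{2/3})}$. Fix $z>0$. By Hoeffding's inequality, the proportion of indices $j$ with $\ell_j\le z\beta$ is within $\varepsilon$ of $1-e^{-z}$, except with $\widetilde\Prob$-probability $e^{-cn}$. The same therefore holds with conditional probability tending to $1$. As $2K\sim n$, exchangeability gives the assertion.
\end{proof}

\section{Radix Selection}\label{sec:select}

Let $v$ be the selected key. Every other key $S_i$ is placed into a bucket $g(S_i,v)$ times, and $v$ itself is placed until it is alone. With the sum and the maximum taken over the other keys,
\begin{equation}\label{cost}
Y_n(k)=\sum_ig(S_i,v)+\max_ig(S_i,v).
\end{equation}
For a fixed string $v$ and a string $S$ with law $P$, define
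\[
\Lambda_v(\theta,\eta)=\log\E\exp\big(\theta g(S,v)+\eta\one_{\{S<v\}}\big).
\]
By Lemma \ref{lem:source}(i) with $s=3$, we have $\Prob(g(S,v)>j)=\pi(v_1\ldots v_j)\le Ce^{-\theta(3)j}$. Since $\theta(3)>\theta_c$, the function $\Lambda_v(\theta,\eta)$ is finite and jointly continuous in $(v,\theta,\eta)$ for $\theta\le\theta_c$. On the other hand, Lemma \ref{lem:source}(iii) shows for two random strings that
\begin{equation}\label{pairmgf}
\E e^{2\theta g(S_1,S_2)}<\infty\quad\text{if and only if}\quad\theta<\theta_c.
\end{equation}

\subsection{Selection of quantiles}

\begin{theorem}\label{thm:quantile}
Consider a Gibbs source and ranks $k=k(n)$ with $k/n\to t\in(0,1)$. Then $Y_n(k)/n$ satisfies the large deviation principle with speed $n$ and good rate function
\[
J_t(x)=\min_{v\in\Sigma^\infty}\ \sup_{\theta\le\theta_c,\ \eta\in\R}\big\{\theta x+\eta t-\Lambda_v(\theta,\eta)\big\}.
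\]
\end{theorem}

The supremum is lower semicontinuous in $v$ and $\Sigma^\infty$ is compact, so the minimum is attained. The theorem includes the quantiles at which the mean function of \cite{LNS14} jumps.

\begin{proof}
It suffices to prove exponential tightness and matching bounds for shrinking neighborhoods of each $x$, see \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}.

\emph{Upper bound.} Write $g_i=g(S_i,v)$ and $\theta^+=\max\{\theta,0\}$. By \eqref{cost},
\begin{equation}\label{maxbound}
e^{\theta Y_n(k)}\le\sum_ie^{2\theta^+g_i}\prod_{l\ne i}e^{\theta g_l}.
\end{equation}
Let $S_{(k)}$ be the key of rank $k$. We sum over its index, condition on its value $v$, and write $k-1=\sum_i\one_{\{S_i<v\}}$. With \eqref{pairmgf} and \eqref{maxbound} this gives, for $\theta<\theta_c$ and Borel sets $B$,
\begin{equation}\label{selupper}
\E\big[e^{\theta Y_n(k)+\eta(k-1)}\one_{\{S_{(k)}\in B\}}\big]\le C(\theta,\eta)\,n^2\sup_{v\in B}e^{(n-2)\Lambda_v(\theta,\eta)}.
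\end{equation}
The choice $B=\Sigma^\infty$, $\theta=\theta_c/2$, $\eta=0$ proves exponential tightness.

Let $a<J_t(x)$. By continuity and compactness, $\Sigma^\infty$ is covered by finitely many open sets $B$, each with a pair $(\theta,\eta)$ such that $\theta<\theta_c$ and $\theta x+\eta t-\Lambda_v(\theta,\eta)>a$ for all $v\in B$. Applying \eqref{selupper} to each of them, we get
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\frac1n\log\Prob\big(|Y_n(k)/n-x|<\delta\big)\le-a.
\]

\emph{Lower bound.} Suppose $J_t(x)<\infty$, and let $v$ be a minimizer. Since $0<t<1$, the string $v$ is neither the smallest nor the largest string, as otherwise the supremum over $\eta$ would be infinite. Fix a cylinder $B^-$ that lies below $v$ and a cylinder $B^+$ that lies above $v$.

Let $\Lambda_v^*$ be the Legendre transform of $\Lambda_v$ on $\R^2$. The supremum in the theorem is the conjugate of the sum of $\Lambda_v$ and the convex indicator function of $\{\theta\le\theta_c\}$. Both are finite near the origin. So this conjugate is the infimal convolution of the two conjugates, and the infimum is attained \cite[Theorem 16.4]{Ro}. Thus there is $z\le x$ with
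\[
J_t(x)=\Lambda_v^*(z,t)+\theta_c(x-z).
\]

Fix a small $\delta>0$. Call a block of $n_0$ keys \emph{good} if the average of $(g(S_i,v),\one_{\{S_i<v\}})$ over the block is within $\delta$ of $(z,t)$ in each coordinate, and all $g(S_i,v)$ are at most $h$. By Cram\'er's theorem \cite[Corollary 6.1.6]{DZ}, we can choose first $n_0$ and then $h$ such that a block is good with probability at least $\exp(-n_0(\Lambda_v^*(z,t)+\delta))$. We also take $h$ larger than the lengths of the words defining $B^\pm$. Now impose three conditions.
\begin{enumerate}
\item The first $n'$ keys form good blocks, where $n'$ is the largest multiple of $n_0$ not exceeding $(1-2\delta/\min\{t,1-t\})n$. Then at most $(t-\delta)n$ of them lie below $v$, and at most $(1-t-\delta)n$ lie above $v$.
\item The next two keys lie in $[v_1\ldots v_h]$ and first differ at position $h+1+\lfloor(x-z)n/2\rfloor$.
\item The remaining $O(\delta n)$ keys lie in $B^-$ or $B^+$, in such numbers that the smaller key of the pair has rank exactly $k$.
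\end{enumerate}
The third condition can be met for large $n$. By \eqref{cost}, the conditions imply $Y_n(k)=xn+O(\delta n)$. By Lemma \ref{lem:source}(iii), they hold together with probability at least
\[
\exp\big(-n\Lambda_v^*(z,t)-n\theta_c(x-z)-O(\delta n)\big)
\]
for large $n$. The implied constants do not depend on $\delta$. Letting $\delta\downarrow0$ completes the proof.
\end{proof}

\subsection{Selection of a uniform rank and of the worst case rank}

Let $k_n^*$ be uniform on $\{1,\ldots,n\}$ and independent of the keys, and put $\bar Y_n=Y_n(k_n^*)$. This is the model of grand averages of \cite{MFJR}. As in \cite{LNS19}, let
\[
m(v)=\E g(S,v)=\sum_{j\ge0}\pi(v_1\ldots v_j),\qquad m_{\max}=\max_vm(v).
\]

\begin{theorem}\label{thm:grand}
For every Gibbs source, $\bar Y_n/n$ satisfies the large deviation principle with speed $n$ and good rate function
\[
J(x)=\min_{v\in\Sigma^\infty}\ \sup_{\theta\le\theta_c}\big\{\theta x-\Lambda_v(\theta,0)\big\}.
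\]
For every $x\ge m_{\max}$,
\[
\lim_{n\to\infty}\frac1n\log\Prob\Big(\max_{1\le k\le n}Y_n(k)\ge xn\Big)=-J(x).
\]
\end{theorem}

\begin{proof}
By exchangeability, $\bar Y_n$ is distributed as the cost of selecting the key $S_n$, whatever its rank is. The upper bound is proved as in Theorem \ref{thm:quantile} with $\eta=0$. For the lower bound, use the one-dimensional Legendre transform of $\Lambda_v(\cdot,0)$ and drop the second coordinate from the definition of a good block. Let the pair be $S_{n-1},S_n$. Put all but at most $n_0$ of the other keys into good blocks, and require the leftover keys to differ from $v$ in the first symbol. The estimates are unchanged.

For the worst case rank, note that
\[
\Prob(\bar Y_n\ge xn)\le\Prob\Big(\max_kY_n(k)\ge xn\Big)\le n\,\Prob(\bar Y_n\ge xn).
\]
For $x\ge m_{\max}$, Jensen's inequality allows us to restrict the supremum in $J(x)$ to $0\le\theta\le\theta_c$. So $J$ is nondecreasing and Lipschitz on $[m_{\max},\infty)$, and the second assertion follows from the first.
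\end{proof}

For a memoryless source with symbol probabilities $p_a$ and $p=\max_ap_a$, the string that repeats a most likely symbol maximizes $\Lambda_v(\theta,0)$ for all $\theta\ge0$. Hence, for $x\ge m_{\max}=1/(1-p)$,
\begin{equation}\label{memoryless}
J(x)=x\log\frac\lambda p-\log\frac{(1-p)\lambda}{p(1-\lambda)},\qquad
\lambda=\min\Big\{1-\frac1x,\ \frac p{(\sum_ap_a^2)^{1/2}}\Big\}.
\end{equation}

\section{The uniform model}\label{sec:uniform}

In this section $b=2$ and all bits are independent and fair. This source is degenerate, and $L_n$ has a further large deviation regime on the scale $n$.

\begin{theorem}\label{thm:osc}
Let $n\to\infty$ along a sequence on which the fractional part of $\log_2n$ tends to $\rho\in[0,1]$. Then $X_n=L_n/n-\log_2n$ satisfies the large deviation principle with speed $n$ and a good rate function $I_\rho$. The smallest $x$ with $I_\rho(x)<\infty$ is $2-\rho-2^{1-\rho}$. In particular, no such principle holds along all integers.
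\end{theorem}

For selection, $\Lambda_v(\theta,0)$ does not depend on $v$. So \eqref{memoryless} holds for all $x>1$, with $p=1/2$ and
\[
\lambda=\min\{1-1/x,\ 2^{-1/2}\}.
\]
The function $J$ is linear from $x=2+\sqrt2$ on. Put
\[
\Pi_\lambda(v)=(1-\lambda)\sum_{j\ge1}v_j\lambda^{j-1}.
\]
The range of $\Pi_\lambda$ is $[0,1]$ for $\lambda\ge1/2$ and a Cantor set for $\lambda<1/2$. The law $\nu_\lambda$ of $\Pi_\lambda(S)$ is the \emph{Bernoulli convolution} with parameter $\lambda$.

\begin{theorem}\label{thm:bernoulli}
Let $x>1$ and let $\lambda$ be as above.
\begin{enumerate}
\item[(i)] For $t\in(0,1)$ we have $J_t(x)\ge J(x)$, with equality if and only if $t$ is in the range of $\Pi_\lambda$.
\item[(ii)] Let $x\ne2$. Condition on $\bar Y_n\ge xn$ if $x>2$, and on $\bar Y_n\le xn$ if $x<2$. Then the law of $k_n^*/n$ converges weakly to $\nu_\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:osc}]
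Here $X_n=T_1(W)/(n\log2)$. By Lemma \ref{lem:spacing}, $X_n$ is nonnegative and exponentially tight.

Fix a bounded open interval $B$ and a small $\delta>0$. Let $n$ be a large member of the sequence and $n'$ a much larger one. There is an integer $j$ with $|n'/(2^jn)-1|\le\delta^2$. Given $n'$ keys, require that $\lfloor(1-\delta)2^j\rfloor$ prescribed buckets at depth $j$ hold exactly $n$ keys each, and that the other keys are spread as evenly as possible over the remaining buckets. All bucket sizes $n_i$ are then $n(1+O(\delta))$. By Stirling's formula, this event has probability at least $\exp(-O(\delta n'+2^j\log n))=e^{-O(\delta n')}$. On it,
\[
X_{n'}=\sum_i\frac{n_i}{n'}\Big(X^{(i)}+\log_2\frac{2^jn_i}{n'}\Big),
\]
where the $X^{(i)}$ are independent and distributed as $X_{n_i}$.

Require further that $X^{(i)}\in B$ in the buckets of the first kind, of which there are at most $n'/n$. In the other buckets require $X^{(i)}\le C$, which has probability at least $1/2$ for each of them. Then $X_{n'}$ is within distance $O(\delta)$ of $B$. Therefore, along the sequence,
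\[
\liminf_{n'}\frac1{n'}\log\Prob\big(\mathrm{dist}(X_{n'},B)<C\delta\big)\ge\limsup_n\frac1n\log\Prob(X_n\in B)-C\delta.
\]
So the lower and upper local rates agree at every point, and \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ} give the large deviation principle. Merging two sequences shows that the rate function depends only on $\rho$.

The smallest external path length of a binary tree with $n$ leaves is $y=n(h+2)-2^{h+1}$, where $h=\lfloor\log_2n\rfloor$, see \cite[Section 5.3.1]{Kn}. The event $L_n=y$ has probability at least $n!\,2^{-y}=e^{-O(n)}$, and $y/n-\log_2n\to2-\rho-2^{1-\rho}$. This proves the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bernoulli}]
For every $v$ we have $\Prob(g(S,v)=j)=2^{-j}$, and $S<v$ holds exactly when $v_{g(S,v)}=1$. Put $\theta_0=\log(2\lambda)$. Tilting the law of $g(S,v)$ by $\theta_0$ gives the geometric weights $(1-\lambda)\lambda^{j-1}$.

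(i) At the point $(\theta_0,0)$, the concave function $\theta x+\eta t-\Lambda_v(\theta,\eta)$ has the value $J(x)$ and the gradient
\[
\Big(x-\frac1{1-\lambda},\ t-\Pi_\lambda(v)\Big).
\]
The first coordinate is zero if $\theta_0<\theta_c$ and nonnegative if $\theta_0=\theta_c$. So the point is a maximum over $\{\theta\le\theta_c\}$ if and only if $t=\Pi_\lambda(v)$. Since the minimum over $v$ is attained, (i) follows.

(ii) We may take $v=S_n$ as the selected key and $k_n^*$ as its rank. The variables $g_i=g(S_i,v)$, $i<n$, are independent of each other and of $v$. With $n_j=\#\{i<n:g_i=j\}$,
\[
k_n^*=1+\sum_{j\ge1}v_jn_j.
\]
By \eqref{cost}, the conditioning event involves only the $g_i$. So $v$ remains a string of fair bits, and it suffices to show that $n_j/n\to(1-\lambda)\lambda^{j-1}$ in conditional probability for each $j$.

By Theorem \ref{thm:grand}, the conditioning event has probability $e^{-nJ(x)+o(n)}$. Let $A$ be the event $|n_j/n-(1-\lambda)\lambda^{j-1}|>\varepsilon$. Choose $\theta<\theta_c$ close to $\theta_0$ and of the same sign. In each term of \eqref{maxbound}, tilt the $n-2$ variables in the product by $\theta$ and apply Hoeffding's inequality to them. For large $n$ this gives
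\[
\E\big[e^{\theta\bar Y_n}\one_A\big]\le C(\theta)\,n\exp\big(n\Lambda_v(\theta,0)-\varepsilon^2n/4\big).
\]
If $\theta$ is close enough to $\theta_0$, Markov's inequality shows that the intersection of $A$ with the conditioning event has probability at most $e^{-n(J(x)+\varepsilon^2/8)}$ for large $n$. This proves (ii).
\end{proof}

\noindent
{\bf A remark on the dependence on the rank.} In the uniform model all quantiles have the same linear mean and the same Gaussian limit law \cite{LNS14}. Theorem \ref{thm:bernoulli} shows that the tails distinguish them. For example, the quantiles at which a cost near $3n/2$ has the smallest exponential rate are exactly those in the middle-third Cantor set. For $x>2$ all quantiles have the same rate, but the limit law of the rank responsible for the cost depends on the arithmetic nature of $x$. By Solomyak's theorem \cite{So}, it has a density for almost every $x\in(2,2+\sqrt2)$. By a theorem of Erd\H{o}s \cite{Er}, it is singular for $x=(3+\sqrt5)/2$, where $1/\lambda$ is the golden ratio. Deciding for every $x$ whether a density exists is thus the classical problem on Bernoulli convolutions for $1/2<\lambda<2^{-1/2}$.

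\begin{thebibliography}{99}
\small

\bibitem{BD} N.~Broutin and L.~Devroye. An analysis of the height of tries with random weights on the edges. \emph{Combin. Probab. Comput.} 17 (2008), 161--202.

\bibitem{CFV} J.~Cl\'ement, P.~Flajolet and B.~Vall\'ee. Dynamical sources in information theory: a general analysis of trie structures. \emph{Algorithmica} 29 (2001), 307--369.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.

\bibitem{De02} L.~Devroye. Laws of large numbers and tail inequalities for random tries and PATRICIA trees. \emph{J. Comput. Appl. Math.} 142 (2002), 27--37.

\bibitem{De05} L.~Devroye. Universal asymptotics for random tries and PATRICIA trees. \emph{Algorithmica} 42 (2005), 11--29.

\bibitem{Er} P.~Erd\H{o}s. On a family of symmetric Bernoulli convolutions. \emph{Amer. J. Math.} 61 (1939), 974--976.

\bibitem{JR} P.~Jacquet and M.~R\'egnier. Normal limiting distribution of the size and the external path length of tries. INRIA research report, 1988.

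\bibitem{JS} P.~Jacquet and W.~Szpankowski. Asymptotic behavior of the Lempel--Ziv parsing scheme and digital search trees. \emph{Theoret. Comput. Sci.} 144 (1995), 161--197.

\bibitem{Ja} S.~Janson. Renewal theory in the analysis of tries and strings. \emph{Theoret. Comput. Sci.} 416 (2012), 33--54.

\bibitem{Kn} D.~E. Knuth. \emph{The Art of Computer Programming, Vol.~3: Sorting and Searching}, 2nd ed. Addison-Wesley, 1998.

\bibitem{LNS14} K.~Leckey, R.~Neininger and H.~Sulzbach. Analysis of radix selection on Markov sources. arXiv:1404.3672, 2014.

\bibitem{LNS19} K.~Leckey, R.~Neininger and H.~Sulzbach. Process convergence for the complexity of Radix Selection on Markov sources. \emph{Stochastic Process. Appl.} 129 (2019), 507--538. arXiv:1605.02352.

\bibitem{LNSz} K.~Leckey, R.~Neininger and W.~Szpankowski. A limit theorem for radix sort and tries with Markovian input. arXiv:1505.07321, 2015.

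\bibitem{MFJR} H.~Mahmoud, P.~Flajolet, P.~Jacquet and M.~R\'egnier. Analytic variations on bucket selection and sorting. \emph{Acta Inform.} 36 (2000), 735--760.

\bibitem{MH} C.~J.~H. McDiarmid and R.~B. Hayward. Large deviations for Quicksort. \emph{J. Algorithms} 21 (1996), 476--507.

\bibitem{PP} W.~Parry and M.~Pollicott. \emph{Zeta Functions and the Periodic Orbit Structure of Hyperbolic Dynamics}. Ast\'erisque 187--188, 1990.

\bibitem{Pi} B.~Pittel. Asymptotical growth of a class of random trees. \emph{Ann. Probab.} 13 (1985), 414--427.

\bibitem{Ro} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{So} B.~Solomyak. On the random series $\sum\pm\lambda^n$ (an Erd\H{o}s problem). \emph{Ann. of Math.} 142 (1995), 611--625.

\end{thebibliography}

\end{document}
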